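\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,cleveref}
\usepackage{fullpage}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Paren}[1]{\left(#1\right)}

\title{A Simple Combinatorial Approximation Algorithm \\for Maximum Balanced Biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Maximum Balanced Biclique (MBB) problem asks for the largest $K_{k,k}$ in a bipartite graph whose sides have $n$ vertices each. Manurangsi~\cite{Manurangsi26} recently obtained a randomized polynomial-time $O\Paren{n (\log\log n)^3/(\log n)^3}$-approximation by combining a new SDP rounding scheme with an algorithm of Chalermsook et al.~\cite{ChalermsookJO20}. We give a short and self-contained proof of this theorem that needs neither ingredient. The algorithm repeatedly cuts each side into blocks of non-neighbors of random vertices and keeps one random block, and the analysis consists of averaging arguments. It also saves a factor of $\log\log n$, and thereby matches Feige's ratio for Maximum Clique~\cite{Feige04}.
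\end{abstract}

\section{Introduction}

\emph{Maximum Clique} is among the hardest problems to approximate: a ratio of $n^{1-\epsilon}$ is NP-hard to achieve for every constant $\epsilon>0$~\cite{Hastad99,Zuckerman07}. Polynomial-time algorithms beat the trivial ratio $n$ by polylogarithmic factors. Boppana and Halld\'orsson~\cite{BoppanaH92} obtained the ratio $O(n/(\log n)^2)$, and Feige~\cite{Feige04} improved it to $O\Paren{n(\log\log n)^2/(\log n)^3}$.

This paper concerns the bipartite analogue, \emph{Maximum Balanced Biclique (MBB)}. The input is a bipartite graph $G=(U,V,E)$ with $|U|=|V|=n$. A \emph{$k$-biclique} is a copy of $K_{k,k}$ in $G$, and the task is to find one with $k$ as large as possible. Here too a ratio of $n^{1-\epsilon}$ is out of reach, assuming the Small Set Expansion Hypothesis and NP $\nsubseteq$ BPP~\cite{Manurangsi18}.

On the algorithmic side, Chalermsook et al.~\cite{ChalermsookJO20} achieved the ratio $O(n/(\log n)^2)$, and Manurangsi~\cite{Manurangsi26} improved it to $O\Paren{n(\log\log n/\log n)^3}$. The latter proof has two independent halves. When the optimum is below roughly $n\log\log n/\log n$, it invokes the algorithm of~\cite{ChalermsookJO20}, which adapts Feige's subgraph removal to matchings. Above this threshold, it solves a semidefinite program (SDP) with additional degree constraints, and rounds the solution with the help of bivariate Gaussian tail estimates. Manurangsi asked whether the second half has a combinatorial replacement.

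\subsection{Our Contribution}

We replace both halves by one elementary procedure. This answers the question, and it proves the main theorem of~\cite{Manurangsi26} with a $\log\log n$ factor to spare.

\begin{theorem}[Main Theorem] \label{thm:main}
Maximum Balanced Biclique admits a randomized polynomial-time algorithm with approximation ratio $O\Paren{n\cdot\frac{(\log\log n)^2}{(\log n)^3}}$.
\end{theorem}

\paragraph{Proof Overview.}
Fix an optimal biclique $K$, and suppose that it occupies a $1/t$ fraction of each side. We shrink the two sides so that this fraction grows. The only property of $K$ that we use is that \emph{a vertex of $K$ has no non-neighbor in $K$ on the opposite side}.

Let $X$ and $Y$ be the current sides. We draw $m$ random vertices of $Y$, and let each in turn claim a block of its non-neighbors in $X$. The blocks are disjoint, and each is a $\Theta(1/m)$ fraction of $X$. If at some point many vertices of $Y$ are unable to claim a block, then they are almost complete to the unclaimed part of $X$, and a greedy algorithm finds an $\Omega(m\log n)$-biclique there. Otherwise, every drawn vertex that lies in $K$ claims a block with no vertex of $K$. Some other part of $X$ must then be denser in $K$ than $X$ is, and we guess this part.

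With fair probability, the number of drawn vertices in $K$ is $\Omega(1+m/t)$. Doing the same on both sides then lowers $t$ by $\Omega(1+t/m)$. Since $t$ cannot drop below $1$, the greedy algorithm must be reached within $O(m\log(1+t/m))$ such rounds. The precise statement is as follows.

\begin{theorem}[Splitting Theorem] \label{thm:split}
Let $n$ be sufficiently large, and suppose that $G$ contains a $k$-biclique with $t=n/k\le(\log n)^3$. Let $m,s$ be integers such that
\begin{equation} \label{eq:params}
2\le m\le n^{1/10}, \qquad (4m)^s\le\sqrt n, \qquad s\ge 20m\log(1+t/m).
\end{equation}
Then the polynomial-time algorithm in \Cref{fig:alg} outputs a $\left\lfloor \frac{m\log n}{16}\right\rfloor$-biclique with probability at least $(8mt)^{-2s}$.
\end{theorem}

For polylogarithmic $m$ and $t$, we can afford $s=\Theta(\log n/\log\log n)$ rounds. As $m\log(1+t/m)\le\sqrt{mt}$, this allows $m=\Theta(s^2/t)$, which gives \Cref{thm:main}.

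\paragraph{Relation to Earlier Techniques.}
Recursing into non-neighborhoods is the Ramsey-type step of~\cite{BoppanaH92}, and raising the density of an unknown solution by discarding sets that contain little of it is the principle behind subgraph removal~\cite{BoppanaH92,Feige04,ChalermsookJO20}. Using random vertices on one side to select a subset of the other is in the spirit of dependent random choice~\cite{FoxS11}. Lovett~\cite{Lovett26} recently used a different density increment, based on conditioning SDP solutions, to approximate independent sets in quasi-polynomial time. Our extraction step (\Cref{lem:extraction}) is a standard greedy form of the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KovariST54}; that such a step can gain a logarithmic factor is noted in~\cite{Manurangsi26}, with reference to~\cite{FeigeK10,AxenovichSSW21}. Our contribution is the two-sided splitting step and its analysis (\Cref{lem:increment}). No result from these papers is used in the proofs below.

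\section{Preliminaries}

Logarithms are natural. We assume that $n$ exceeds a sufficiently large absolute constant, since smaller instances can be solved by brute force. We use the inequalities $1-y\ge e^{-2y}$ for $0\le y\le 1/2$, and $\log(1+y)\le\min\{y,\sqrt y\}$ for $y\ge0$.

\subsection{Greedy Extraction}

\begin{lemma} \label{lem:extraction}
Let $m\ge2$ and $r\ge1$ be integers, and let $R,Z$ be sets on opposite sides of $G$ with $|R|\ge2r$ and $|Z|\ge re^{2r/m}$. If every vertex of $Z$ has at most $\frac{|R|}{2m}$ non-neighbors in $R$, then an $r$-biclique can be found in polynomial time.
\end{lemma}

\begin{proof}
We choose $r$ distinct vertices of $R$ one at a time. Let $Z'\subseteq Z$ be the set of vertices adjacent to all those chosen so far. There are at most $\frac{|R||Z'|}{2m}$ non-edges between $R$ and $Z'$, and at least $|R|/2$ vertices of $R$ are still unchosen. Hence some unchosen vertex has at most $|Z'|/m$ non-neighbors in $Z'$, and we choose it next. After $r$ steps, $|Z'|\ge(1-1/m)^r|Z|\ge e^{-2r/m}|Z|\ge r$.
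\end{proof}

\section{The Splitting Algorithm and Proof of \Cref{thm:split}}

The algorithm appears in \Cref{fig:alg}. In this section, $k,t,m,s$ are as in \Cref{thm:split} and $r=\lfloor (m\log n)/16\rfloor$.

\begin{figure}[htbp]
\begin{framed}
\noindent\textbf{Procedure $\Split(X,Y)$}, for sets $X,Y$ on opposite sides of $G$:
\begin{enumerate}
\item Set $R=X$. For $i=1,\dots,m$:
\begin{enumerate}
\item Let $Z$ be the set of vertices of $Y$ with fewer than $\frac{|X|}{4m}$ non-neighbors in $R$.
\item If $|Z|\ge n^{1/4}$, output the $r$-biclique given by \Cref{lem:extraction} and \emph{halt} the entire algorithm.
\item Otherwise, draw $v_i\in Y\setminus Z$ uniformly at random. Let $P_i$ consist of any $\big\lceil\frac{|X|}{4m}\big\rceil$ non-neighbors of $v_i$ in $R$, and remove $P_i$ from $R$.
\end{enumerate}
\item Return one of the $m+1$ \emph{parts} $P_1,\dots,P_m,R$, chosen uniformly at random.
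\end{enumerate}
\noindent\textbf{Main loop:} Set $X_0=U$ and $Y_0=V$. In round $j=1,\dots,s$, set
\[ X_j=\Split(X_{j-1},Y_{j-1}) \qquad\text{and}\qquad Y_j=\Split(Y_{j-1},X_{j-1}). \]
If no call halts, report failure.
\end{framed}
\caption{Splitting Algorithm for MBB} \label{fig:alg}
\end{figure}

We first check that the algorithm is well defined, using only the first two conditions of~\eqref{eq:params}. Consider a call with $|X|,|Y|\ge\sqrt n$. Since $|X|\ge4m$, each $P_i$ has at most $\frac{|X|}{2m}$ vertices, so $|R|\ge|X|/2$ throughout. In particular, every part has at least $\frac{|X|}{4m}$ vertices. By induction, $|X_j|,|Y_j|\ge n/(4m)^j\ge\sqrt n$ for all $j\le s$. In Step 1(b), every vertex of $Z$ has at most $\frac{|X|}{4m}\le\frac{|R|}{2m}$ non-neighbors in $R$. Both $r$ and $e^{2r/m}$ are at most $n^{1/8}$, so $|R|\ge2r$ and $|Z|\ge re^{2r/m}$, and \Cref{lem:extraction} applies. It remains to bound the probability of halting.

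Let $K$ be the vertex set of a $k$-biclique. Call a nonempty set $X$ of vertices \emph{$\tau$-rich} if $|X|\le\tau\cdot|X\cap K|$. Thus $U$ and $V$ are $t$-rich, and no set is $\tau$-rich for $\tau<1$.

\begin{lemma}[Density Increment] \label{lem:increment}
Let $1\le\tau\le t$, and let $X,Y$ be $\tau$-rich sets on opposite sides of $G$, each of size at least $\sqrt n$. With probability at least $\frac1{8mt}$, the call $\Split(X,Y)$ either halts or returns a $\tau'$-rich set, where $\tau'=\tau-\frac{\tau+m}{20m}$.
\end{lemma}

\begin{proof}
Let $x$ be the number of indices $i\in\{1,\dots,m\}$ such that either $v_i\in K$, or the call halts before drawing $v_i$. Whenever $v_i$ is drawn, we have $|Z|<n^{1/4}\le\frac{|Y|}{2\tau}$. Given the earlier draws, $v_i$ therefore lies in $K$ with probability at least $\frac{|Y\cap K|-|Z|}{|Y|}\ge\frac1{2\tau}$. Since $x\le m$, it follows that
\[ \frac{m}{2\tau}\le\E[x]\le\frac m{4\tau}+m\cdot\Pr\left[x>\frac m{4\tau}\right]. \]
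So $x>\frac m{4\tau}$ with probability at least $\frac1{4\tau}$. On this event the integer $x$ is also at least $1$, whence $5x\ge1+m/\tau$.

Suppose that this event occurs and the call does not halt. The $x$ parts $P_i$ with $v_i\in K$ are disjoint from $K$. The union $X'$ of the other parts thus satisfies $X'\cap K=X\cap K$, and
\[ |X'|\le\Paren{1-\frac x{4m}}|X|\le\Paren{1-\frac{1+m/\tau}{20m}}\tau\cdot|X\cap K|=\tau'\cdot|X'\cap K|. \]
By averaging, one of the parts in $X'$ is $\tau'$-rich, and Step 2 returns it with probability $\frac1{m+1}$. The total probability is at least $\frac{1}{4\tau(m+1)}\ge\frac1{8mt}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:split}]
The map $\tau\mapsto\tau'$ of \Cref{lem:increment} multiplies $\tau+m$ by $1-\frac1{20m}$. Starting from $\tau_0=t$, its iterates are therefore
\[ \tau_j=(t+m)\Paren{1-\frac1{20m}}^j-m. \]
By~\eqref{eq:params}, $\tau_s\le(t+m)e^{-s/(20m)}-m\le0$. Let $\ell\le s$ be the first index with $\tau_\ell<1$, and apply \Cref{lem:increment} to each of the two calls in rounds $1,\dots,\ell$. With probability at least $(8mt)^{-2\ell}\ge(8mt)^{-2s}$, either the algorithm halts or $X_\ell$ and $Y_\ell$ are $\tau_\ell$-rich. The second outcome is impossible, as $\tau_\ell<1$.
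\end{proof}

\section{Putting Things Together: Proof of \Cref{thm:main}}

All that is left is to choose $m$ and $s$.

\begin{proof}[Proof of \Cref{thm:main}]
Let $s=\big\lfloor\frac{\log n}{4\log\log n}\big\rfloor$. For each $m\in\{2,\dots,s^2\}$ we have $4m\le(\log n)^2$, so the first two conditions of~\eqref{eq:params} hold. We run the algorithm of \Cref{fig:alg} $n^4$ times for each such $m$, and return the largest biclique found. If none is found, we return a single edge. (If $G$ has no edge, the optimum is zero.)

Let $k\ge 1$ be the optimum and let $t=n/k$. If $t>(\log n)^3$, a single edge already gives the ratio $n/(\log n)^3$. Otherwise, consider
\[ m=\max\left\{2,\left\lfloor\frac{s^2}{400t}\right\rfloor\right\}\ge\frac{s^2}{800t}. \]
The third condition of~\eqref{eq:params} holds for this $m$. Indeed, $20m\log(1+t/m)$ is $O(\log\log n)\le s$ if $m=2$, and is at most $20\sqrt{mt}\le s$ if $m>2$. Since $8mt\le(\log n)^6$, \Cref{thm:split} shows that each run with this $m$ succeeds with probability at least $(\log n)^{-12s}\ge n^{-3}$. With probability at least $1-e^{-n}$, we thus find an $r$-biclique with $r=\Omega(m\log n)=\Omega(s^2\log n/t)$. The approximation ratio is
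\[ \frac kr=O\Paren{\frac{n}{s^2\log n}}=O\Paren{n\cdot\frac{(\log\log n)^2}{(\log n)^3}}. \qedhere \]
\end{proof}

We remark that \Cref{thm:split} also recovers the $n^{\Omega(1/t)}$-biclique that the SDP of~\cite{Manurangsi26} finds when the optimum is large. For $t\le\log n/\log\log n$, take $s=\lceil20t\rceil\le21t$ and $m=\lfloor n^{1/(42t)}/4\rfloor$. Then~\eqref{eq:params} holds and $(8mt)^{2s}\le n(2t)^{42t}\le n^{43}$, so polynomially many runs find a biclique of size at least $n^{1/(42t)}$ with high probability.

\section{Conclusion and Open Questions}

We have shown that a single combinatorial procedure, with no case distinction between large and small optima, approximates MBB as well as Feige's algorithm approximates Maximum Clique. The two remaining $\log\log n$ factors arise because each round loses a polylogarithmic factor in the size of the sets and in the success probability; we have favored simplicity over reducing these losses.

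Two questions seem natural. The first is whether the splitting step can be derandomized in polynomial time. The second, raised in~\cite{Manurangsi26}, is whether a comparable ratio is possible for Maximum Edge Biclique. Our analysis needs the optimal biclique to occupy a noticeable fraction of both sides, so it does not apply directly to very unbalanced bicliques.

\end{document}
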